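\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Al}{{\cal A}}
\newcommand{\Alo}{{\cal A}_\circ}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\Hil}{{\cal H}}
\newcommand{\PB}{{\cal P}_\tau}
\newcommand{\C}{{\cal C}}
\newcommand{\I}{{\mathrm I}}
\newcommand{\K}{{\mathrm K}}
\newcommand{\Znu}{{\mathbb Z}^\nu}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\cstar}{{\bf C}^{\ast}}
\title{Equilibrium Dynamics of Fermion and Spin Lattice Systems for Arbitrary Potentials}
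\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the time evolution of Fermion and spin lattice systems for an
arbitrary translation covariant potential which gives a first time
derivative to local observables. These potentials form the Banach space
$\PB$ of Araki and Moriya. Up to equivalence, it contains all absolutely
summable potentials.

Our main result is that the dynamics always exists in equilibrium. In the
representation given by any solution of the variational principle at
$\beta\ne0$, the finite volume time evolutions converge strongly, in the
mean over the position of the volume, to a group of automorphisms for which
the solution is a KMS state. The variational principle, the differential KMS
condition, the Gibbs condition and the KMS condition are equivalent on the
whole of $\PB$, with no assumption that a dynamics exists.

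The passage to the representation is necessary. We construct a potential with
$\sum_{\I\ni0}|\I|^p\Vert\Phi(\I)\Vert<\infty$ for all $p<1$ which belongs to
no $\cstar$-dynamics. The exponent $1$ is sharp.

The main tool is a feedback operation, in which local unitaries are applied
according to the outcome of a measurement made in the commutant.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:INTRO}

We consider the problem of passing from the potential of an infinite quantum
lattice system to its time evolution. The pressure and the translation
invariant equilibrium states are defined for every translation covariant
potential with
\begin{equation}
\label{eq:SUM}
\sum_{\I\ni0}\Vert\Phi(\I)\Vert<\infty .
\end{equation}
For classical systems this condition also suffices for the identification of
equilibrium states with translation invariant Gibbs states \cite{LRu}. The
quantum counterpart of the Gibbs property is the KMS condition \cite{HHW},
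which refers to a dynamics, and the known constructions of a dynamics require
more than (\ref{eq:SUM}). They use a weight $e^{\lambda|\I|}$ in the sum
\cite{Ro}, a restriction on the surface energy \cite{BK}, or a decay condition
which yields propagation estimates \cite{NOS,NSY}. In recent work on summable
potentials, the convergence of the local dynamics still enters as a separate
hypothesis \cite{JPS}. Limits of time correlation functions can be taken by
compactness (\cite{Ru}, \S\,6.3.4 of \cite{BR}; see also \cite{DS}). They give
an evolution on a possibly larger algebra, and do not show that the evolved
observables stay in the weak closure of the original ones.

The equivalence of the KMS condition and the variational principle was proved
under the exponential condition by Lanford and Robinson \cite{LRo} and by
Araki \cite{A74}. Araki and Moriya \cite{AM} extended it to Fermions and found
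the natural space of potentials. Their space $\PB$ corresponds bijectively to
the even, translation invariant $*$-derivations $\delta_\Phi$ defined on the
algebra $\Alo$ of strictly local observables. Their theorem assumes that
$\delta_\Phi$ extends to the generator of a $\cstar$-dynamics, with $\Alo$ as
a core. They leave open which potentials have a dynamics, and what remains of
the equivalence for the others.

We show that every potential in $\PB$ has a dynamics in each of its
equilibrium states, and that the equivalence holds for all of them. We also
show that a $\cstar$-dynamics need not exist, even under (\ref{eq:SUM}).

To state the results, let $U(\I)$ be the internal energy of a finite region
$\I$, let $\C_a=\{0,\dots,a-1\}^\nu$, and put
\[
\alpha^{\I}_t(A)=e^{itU(\I)}Ae^{-itU(\I)} .
\]
The $\cstar$-dynamics of a finite range potential $\Psi$ is denoted by
$\alpha^\Psi_t$. A translation invariant state $\vp$ of the quasi-local algebra
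$\Al$ is a solution of the $(\Phi,\beta)$-variational principle if
\begin{equation}
\label{eq:VP}
P(\beta\Phi)=s(\vp)-\beta e_\Phi(\vp),
\end{equation}
where $P$, $s$ and $e_\Phi$ are the pressure, the mean entropy and the mean
energy. We write $\{\Hil_\vp,\pi_\vp,\Omega_\vp\}$ for the GNS triplet and
$\M_\vp=\pi_\vp(\Al)''$.

\begin{thmA}
Let $\Phi\in\PB$ and $\beta\neq0$, and let $\vp$ be any solution of
{\rm(\ref{eq:VP})}. There is a $\sigma$-weakly continuous one-parameter group
$\alpha^\vp_t$ of $*$-automorphisms of $\M_\vp$ with the following properties,
where $A\in\Al$, $\zeta\in\Hil_\vp$ and $t\in\R$ are arbitrary.

{\rm(1)} The local dynamics converge to it:
\[
\lim_{a\to\infty}\frac1{|\C_a|}\sum_{x\in\C_a}
\bigl\Vert\bigl\{\pi_\vp(\alpha_t^{\C_a-x}(A))
-\alpha^\vp_t(\pi_\vp(A))\bigr\}\zeta\bigr\Vert^2=0 .
\]

{\rm(2)} For every sequence of finite range potentials $\Phi_n$ tending to
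$\Phi$ in $\PB$, the vectors $\pi_\vp(\alpha^{\Phi_n}_t(A))\zeta$ converge in
norm to $\alpha^\vp_t(\pi_\vp(A))\zeta$.

{\rm(3)} Its generator extends $\delta_\Phi$, and $\vp$ is an
$(\alpha^\vp_t,\beta)$-KMS state.
\end{thmA}

\begin{thmB}
Let $\Phi\in\PB$ and $\beta\ne0$. For a translation invariant state $\vp$, the
following conditions are equivalent.

{\rm(i)} $\vp$ is a solution of the $(\Phi,\beta)$-variational principle.

{\rm(ii)} $\vp$ satisfies the differential KMS condition on $\Alo$.

{\rm(iii)} $\vp$ satisfies the $(\Phi,\beta)$-Gibbs condition.

{\rm(iv)} $\vp$ is a KMS state at $\beta$ for a $\sigma$-weakly continuous
group of $*$-automorphisms of $\M_\vp$ whose generator extends $\delta_\Phi$.
\end{thmB}

\begin{thmC}
For two Fermions (or two spins $1/2$) at each site of $\Znu$, there is a
potential $\Phi\in\PB$ such that
\begin{equation}
\label{eq:SUMp}
\sum_{\I\ni0}|\I|^p\Vert\Phi(\I)\Vert<\infty
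\end{equation}
for every $p<1$, and such that no strongly continuous one-parameter group of
$*$-automorphisms of $\Al$ has a generator extending $\delta_\Phi$.
\end{thmC}

\begin{rem}
If (\ref{eq:SUMp}) holds for $p=1$, such a group exists
(Proposition~\ref{pro:p1}). The implication (ii) $\Rightarrow$ (i) answers the
first question in item 4 of \S\,14 of \cite{AM}.
\end{rem}

We now describe the proof of Theorem A for $\beta=1$. Let $u$ be a self-adjoint
local unitary of definite parity, let $\vp_u=\vp(u\cdot u)$, and let $V$ be the
change of the energy operator under $u$. There are four steps.

(1) Applying translates of $u$ at random gives
$S(\vp_u\Vert\vp)\le\vp(V)$, where $S(\cdot\Vert\cdot)$ is the relative entropy.

(2) Applying them according to the outcome of a measurement in $\M_\vp'$
gives $S(\psi\Vert\vp)+\psi(V)\ge0$ for all even states $\psi$ dominated by a
multiple of $\vp$.

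(3) The two inequalities identify $\vp_u$ with the perturbation of $\vp$ by
$-V$. This is the Gibbs condition.

(4) Every limit of the local dynamics preserves $\vp$, and is therefore
contractive for the norm $\Vert\Delta^{1/4}A\Omega_\vp\Vert$, where $\Delta$ is
the modular operator. For this norm $\Alo$ is automatically a core, and so
the limit is determined.

Step (1) is an energy--entropy argument of the usual kind. Step (2) is the
main point. Its inequality has the form of the second law with feedback
\cite{SU}. Decompositions of a state by operators in the commutant are
familiar from dynamical entropy \cite{CNT}, and the quantity by which we bound
their entropy cost is the information gain of Groenewold \cite{Gr}.

As by-products, the pressure is strictly convex on all of $\PB$
(Corollary~\ref{cor:STRICT}), and the question in \cite{AM} about the evenness
of KMS states is answered for translation invariant dynamics
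(Proposition~\ref{pro:EVEN}).

\section{Preliminaries}
\label{sec:PRE}

\subsection{Algebra and Potentials}

The algebra $\Al$ is the CAR algebra with a finite number $r$ of Fermions at
each site of $\Znu$. Its local subalgebras are $\Al(\I)$, and $\Alo$ is their
union over finite $\I$. We denote the even-oddness automorphism by $\Theta$,
the translations by $\tau_x$ and the tracial state by $\tau$. Spin systems are
included by taking $\Theta={\rm id}$. Since $\Al$ is simple, we often omit
$\pi_\vp$.

An even element of $\Al(\I)$ commutes with $\Al(\I^c)$, and an odd unitary of
$\Al(\I)$ implements $\Theta$ on $\Al(\I^c)$. A self-adjoint unitary in $\Alo$
which is either even or odd will be called a {\it local involution}. For finite
$\I$, the algebra $\Al(\I)$ is spanned by its local involutions.

We use the following facts from \S\S\,4, 5, 8 and 9 of \cite{AM}. The
$\tau$-preserving conditional expectations $E_\I$ onto $\Al(\I)$ commute with
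$\Theta$, and $E_\I A\to A$ as $\I\to\Znu$. A potential $\Phi\in\PB$ is a
translation covariant family of even self-adjoint elements
$\Phi(\I)\in\Al(\I)$, with $\Phi(\emptyset)=0$ and $E_\K\Phi(\I)=0$ for
$\K\not\supset\I$, such that the norm limits
\[
H(\I)=\lim_{{\rm J}\nearrow\Znu}
\sum\{\Phi(\K);\ \K\cap\I\ne\emptyset,\ \K\subset{\rm J}\}
\]
exist. With $\Vert\Phi\Vert=\Vert H(\{0\})\Vert$, the space $\PB$ is a Banach
space in which finite range potentials are dense. The formula
\[
\delta_\Phi A=i[H(\I),A]\qquad(A\in\Al(\I))
\]
defines a $*$-derivation $\delta=\delta_\Phi$ on $\Alo$, which determines
$\Phi$. For $U(\I)=E_\I H(\I)=\sum_{\K\subset\I}\Phi(\K)$ and
$W(\I)=H(\I)-U(\I)$, we have
\begin{equation}
\label{eq:EE}
\Vert U(\I)\Vert\le\Vert H(\I)\Vert\le\Vert\Phi\Vert\,|\I|,\qquad
\Vert W(\C_a)\Vert=o(|\C_a|).
\end{equation}

\subsection{Entropy and Perturbation of States}
\label{subsec:ENT}

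The restriction of a state $\psi$ to $\Al(\I)$ is denoted by $\psi_\I$, and
$S(\psi_\I)$ is its von Neumann entropy. For density matrices we put
$S(\sigma\Vert\rho)=\Tr\,\sigma(\log\sigma-\log\rho)$. (The order of the
arguments is opposite to that in \cite{AM}.) We need the following standard
properties of normal states of a von Neumann algebra $\M$
\cite{A76,OP}.

\medskip
(S-1) $S(\psi\Vert\vp)\ge0$, with equality only for $\psi=\vp$. If it is
finite, then the support of $\psi$ is contained in that of $\vp$.

(S-2) It does not increase under composition with a unital completely positive
map. Along an increasing sequence of subalgebras generating $\M$, the relative
entropies of the restrictions converge to it.
\medskip

Let $\vp$ be given by a cyclic and separating vector $\Omega$, with modular
operator $\Delta$, conjugation $J$ and modular group $\sigma_t$. For
$h=h^*\in\M$, let $\Omega^h$ and $\vp^h$ be the perturbed vector and
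functional, and let $[\vp^h]=\vp^h/\vp^h(\id)$. (For matrices, $\vp^h$ has the
density $e^{\log\rho+h}$.) The following properties are found in
\cite{A73,A76}; see also Theorem 5.1 of \cite{DJP}.

\medskip
(P-1) $(\vp^h)^k=\vp^{h+k}$. The generator of the modular group of $\vp^h$ is
that of $\sigma_t$ plus $i[h,\cdot\,]$.

(P-2) $S(\psi\Vert[\vp^h])=S(\psi\Vert\vp)-\psi(h)+\log\vp^h(\id)$ for every
normal state $\psi$.

(P-3) If $h_n\to h$ strongly, then $\Omega^{h_n}\to\Omega^h$ in norm.

(P-4) $J\Omega^h=\Omega^h$. If $h$ is entire for $\sigma_t$, then
$\Omega^h=\Gamma\Omega$ for some $\Gamma\in\M$.
\medskip

In the case of (P-4) we have $\Omega^h=J\Gamma J\Omega$ with
$J\Gamma J\in\M'$, and hence $\vp^h\le\Vert\Gamma\Vert^2\vp$.

For an ensemble $\{p_\xi,\psi_\xi\}$ of states of a finite dimensional algebra
${\cal B}$, with average $\bar\psi$, the mutual information is
\[
\chi=S(\bar\psi)-\sum_\xi p_\xi S(\psi_\xi)
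=\sum_\xi p_\xi S(\psi_\xi\Vert\bar\psi).
\]
By (S-2), it does not increase under unital completely positive maps. Suppose
that $\xi=(\xi_1,\dots,\xi_m)\in\{0,1\}^m$. Let $\chi_j$ be the mutual
information between the single bit $\xi_j$ and the algebra
$C(\{0,1\}^{j-1})\otimes{\cal B}$, whose first factor records
$\xi_1,\dots,\xi_{j-1}$. By telescoping, $\sum_j\chi_j-\chi$ is the sum of the
Shannon entropies of the $\xi_j$ minus their joint entropy. Thus
\begin{equation}
\label{eq:CHAIN}
\chi\le\sum_{j=1}^m\chi_j,\quad
\text{with equality if the $\xi_j$ are independent.}
\end{equation}

\subsection{Equilibrium Conditions}
\label{subsec:COND}

For a translation invariant state $\omega$, the quantities $P(\Phi)$,
$s(\omega)$ and $e_\Phi(\omega)$ are the limits of $\log\Tr\,e^{-U(\C_a)}$,
$S(\omega_{\C_a})$ and $\omega(U(\C_a))$, divided by $|\C_a|$. By \S\S\,4 and
9--11 of \cite{AM}, every such $\omega$ is even, $s$ is upper semicontinuous,
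$e_\Phi$ is continuous with $|e_\Phi|\le\Vert\Phi\Vert$, and
$P(\Phi)=\max(s-e_\Phi)$. The entropy of any state is subadditive over
disjoint regions.

\begin{df}
{\rm(1)} A state $\vp$ satisfies the differential KMS (dKMS) condition on
$\Alo$ if, for all $A\in\Alo$, the number $-i\beta\vp(A^*\delta A)$ is real and
\[
-i\beta\vp(A^*\delta A)\ge\vp(A^*A)\log\frac{\vp(A^*A)}{\vp(AA^*)} .
\]
{\rm(2)} It satisfies the $(\Phi,\beta)$-Gibbs condition if $\Omega_\vp$ is
separating for $\M_\vp$ and $\Al(\I)$ is in the centralizer of
$\vp^{\beta H(\I)}$ for every finite $\I$.
\end{df}

This is the form given in \S\,7.3 of \cite{AM} to the condition of Araki and
Ion \cite{AI}. By (P-1), the centralizer condition is equivalent to
\begin{equation}
\label{eq:GIBBS}
\sigma_t(A)=A-\beta\int_0^t\sigma_s(\delta A)\,ds\qquad(A\in\Alo).
\end{equation}
The vector of a KMS state is separating, and the modular group is
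characterized by the KMS condition (\S\,5.3 of \cite{BR}). Hence (iii) and (iv)
of Theorem B are equivalent, the group being $\sigma_{-t/\beta}$. The
implications (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) are proved for all
$\Phi\in\PB$ in \S\,12.1 and \S\,12.3 of \cite{AM}. The two converses will be
proved in \S\,\ref{sec:GIBBS}.

\section{Modular Operators and Local Algebras}
\label{sec:MOD}

In this section $\vp$ is any state for which $\Omega=\Omega_\vp$ is separating
for $\M=\M_\vp$. By the Kaplansky density theorem, $\Alo\Omega$ is a core for
$\Delta^{1/2}$.

For finite $\K$, let $\rho_\K$ be the density matrix of $\vp_\K$, which is
invertible. Let $P_\K$ be the projection onto $\Hil_\K=\Al(\K)\Omega$, and let
$\Delta_\K$ and $J_\K$ be the modular operator and conjugation of $\Al(\K)$ on
$\Hil_\K$. For $A$ and $b=b^*$ in $\Al(\K)$, we have
\begin{align}
(\Omega,JbJA\Omega)&=(b\Omega,\Delta^{1/2}A\Omega),\label{eq:FORM1}\\
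\Tr\bigl(\rho_\K^{1/2}b\rho_\K^{1/2}A\bigr)
=(J_\K b\Omega,A\Omega)&=(b\Omega,\Delta_\K^{1/2}A\Omega).\label{eq:FORM2}
\end{align}

The first lemma is of a known type (cf.\ \cite{A76}), and the second uses the
generalized conditional expectation of \cite{AC}. We include their proofs.

\begin{lem}
\label{lem:APPROX}
For $A\in\Alo$, we have $\Delta_\K^{1/2}A\Omega\to\Delta^{1/2}A\Omega$ in norm as
$\K\nearrow\Znu$.
\end{lem}

\begin{proof}
Put $R_\K=(\id+\Delta_\K)^{-1}P_\K$ and $R=(\id+\Delta)^{-1}$. The quadratic
form of $\Delta_\K$ is the restriction to $\Hil_\K$ of that of $\Delta$.
Therefore $R_\K\zeta$ is the projection of $R\zeta$ onto $\Hil_\K$ for the
graph inner product of $\Delta^{1/2}$. By the core property, $R_\K\to R$
strongly. Hence
\[
R_\K^{1/2}\Delta_\K^{1/2}A\Omega=(\id-R_\K)^{1/2}A\Omega
\longrightarrow(\id-R)^{1/2}A\Omega=R^{1/2}\Delta^{1/2}A\Omega .
\]
Since $R$ is injective, $\Delta^{1/2}A\Omega$ is the only weak limit point of
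the vectors $\Delta_\K^{1/2}A\Omega$. All these vectors, and the limit, have
the norm $\Vert A^*\Omega\Vert$. So the convergence is in norm.
\end{proof}

\begin{lem}
\label{lem:AC}
There is a unital completely positive map ${\cal E}_\K$ from the commutant
$(J\Al(\K)J)'$ to $\Al(\K)$ such that
\[
(\Omega,JbJ\,y\,\Omega)
=\Tr\bigl(\rho_\K^{1/2}b\rho_\K^{1/2}{\cal E}_\K(y)\bigr)
\qquad(b=b^*\in\Al(\K)).
\]
\end{lem}

\begin{proof}
The linear isometry $w=JJ_\K:\Hil_\K\to\Hil_\vp$ fixes $\Omega$, and satisfies
$wJ_\K AJ_\K=JAJw$ for $A\in\Al(\K)$. If $y$ commutes with $J\Al(\K)J$, then
$w^*yw$ commutes with $J_\K\Al(\K)J_\K$. It is therefore the action on
$\Hil_\K$ of an element ${\cal E}_\K(y)\in\Al(\K)$. Now
$(Jb\Omega,y\Omega)=(J_\K b\Omega,w^*yw\Omega)$, and (\ref{eq:FORM2}) applies.
\end{proof}

Define an injective linear map $\eta:\M\to\Hil_\vp$ by
$\eta(A)=\Delta^{1/4}A\Omega$. It is continuous from the $\sigma$-weak to the
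weak topology, $\Vert\eta(A)\Vert\le\Vert A\Vert$, and
$\eta(\sigma_t(A))=\Delta^{it}\eta(A)$.

\begin{lem}
\label{lem:CORE}
{\rm(1)} $\eta(\Alo)$ is a core for $\log\Delta$.

{\rm(2)} If $T:\Al\to\M$ is unital and completely positive and
$\vp\circ T=\vp$, then $\Vert\eta(TA)\Vert\le\Vert\eta(A)\Vert$ for all
$A\in\Al$.
\end{lem}

\begin{proof}
(1) Let $D=\Delta^{1/4}+\Delta^{-1/4}\ge2$. The space
$D\eta(\Alo)=(\id+\Delta^{1/2})\Alo\Omega$ is dense, so $\eta(\Alo)$ is a core
for $D$. The domain of $D$ is a core for $\log\Delta$, and
$|\log\Delta|\le4D$. This gives (1).

(2) By the Schwarz inequality, $A\Omega\mapsto T(A)\Omega$ extends to a
contraction $\hat T$, and
\[
\Vert\Delta^{1/2}\hat TA\Omega\Vert=\Vert T(A^*)\Omega\Vert
\le\Vert A^*\Omega\Vert=\Vert\Delta^{1/2}A\Omega\Vert .
\]
The bound extends to the domain of $\Delta^{1/2}$. By the Heinz--Kato
interpolation inequality \cite{Ka}, it also holds with $\Delta^{1/4}$ in
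place of $\Delta^{1/2}$.
\end{proof}

\section{Equivalence of Variational Principle and Gibbs Condition}
\label{sec:GIBBS}

Replacing $\Phi$ by $\beta\Phi$ and rescaling the time, we assume $\beta=1$ in
this section and the next. Up to the end of \S\,\ref{subsec:VtoG}, $\vp$ is a
solution of the variational principle.

\subsection{Energy Estimate}

Fix a local involution $u\in\Al(\I)$. For any functional $\psi$ put
$\psi_u=\psi(u\cdot u)$, and let
\[
V=uH(\I)u-H(\I)=-iu\,\delta u .
\]
This operator is even and self-adjoint, and $uVu=-V$.

Let $\K\supset\I$ be a cube, and let $\eps_\K=\Vert V-E_\K V\Vert$. Let
$\Lambda$ be a cube which is the disjoint union of $m$ translates
$\K_j=\K+x_j$. For $\xi\in\{0,1\}^m$ we put
\[
u_j=\tau_{x_j}(u),\qquad V_j=\tau_{x_j}(E_\K V),\qquad
u_\xi=u_1^{\xi_1}\cdots u_m^{\xi_m}.
\]

\begin{lem}
\label{lem:ENERGY}
For every $\xi$,
\[
\Bigl\Vert u_\xi^*U(\Lambda)u_\xi-U(\Lambda)-\sum_j\xi_jV_j\Bigr\Vert
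\le\eps_\K\sum_j\xi_j .
\]
\end{lem}

\begin{proof}
Applying $E_\Lambda$ to $u_jH(\Lambda)u_j-H(\Lambda)=\tau_{x_j}(V)$, we find
that $u_jU(\Lambda)u_j$ differs from $U(\Lambda)+V_j$ by at most $\eps_\K$ in
norm. The operator $V_k$ is even and belongs to $\Al(\K_k)$, so it commutes
with $u_j$ for $j\ne k$. We obtain the estimate by performing the conjugations
one at a time.
\end{proof}

By the variational inequality in finite volume and (\ref{eq:VP}), every state
$\omega$ satisfies
\begin{equation}
\label{eq:ALMOST}
S(\omega_\Lambda)-\omega(U(\Lambda))\le\log\Tr\,e^{-U(\Lambda)}
=S(\vp_\Lambda)-\vp(U(\Lambda))+o(m),
\end{equation}
as $m\to\infty$ with $\K$ fixed.

\subsection{Random Local Operations}

\begin{pro}
\label{pro:RANDOM}
For every local involution $u$,
\begin{equation}
\label{eq:UPPER}
S(\vp_u\Vert\vp)\le\vp(V).
\end{equation}
The vector $\Omega_\vp$ is separating for $\M_\vp$.
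\end{pro}

\begin{proof}
Let the $\xi_j$ be independent, each equal to $1$ with probability
$q\in(0,1)$. Consider the ensemble $\vp(u_\xi^*\cdot u_\xi)$ on $\Al(\Lambda)$,
with average $\omega$. All its members have the entropy $S(\vp_\Lambda)$. By
(\ref{eq:ALMOST}) and Lemma~\ref{lem:ENERGY},
\[
\chi=S(\omega_\Lambda)-S(\vp_\Lambda)
\le mq\bigl(\vp(E_\K V)+\eps_\K\bigr)+o(m).
\]
For $k\ne j$, conjugation by $u_k$ acts on $\Al(\K_j)$ as the identity or as
$\Theta$. Since $\vp$ and $\vp_u$ are even, the restriction of
$\vp(u_\xi^*\cdot u_\xi)$ to $\Al(\K_j)$ is the translate of $(\vp_u)_\K$ if
$\xi_j=1$, and of $\vp_\K$ otherwise. The equality in (\ref{eq:CHAIN}) and
monotonicity give
\[
\chi\ge mq\,S\bigl((\vp_u)_\K\,\Vert\,q(\vp_u)_\K+(1-q)\vp_\K\bigr).
\]
We divide by $mq$, and let $m\to\infty$ and then $q\to0$. By lower
semicontinuity,
$S((\vp_u)_\K\Vert\vp_\K)\le\vp(E_\K V)+\eps_\K$. Letting $\K\nearrow\Znu$ and
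using (S-2), we obtain (\ref{eq:UPPER}).

Let $p\in\M_\vp$ be the support of $\vp$. By (\ref{eq:UPPER}) and (S-1), we
have $upu\le p$, and hence $upu=p$. This holds for every local involution, so
$p$ is central. Since $p$ fixes the cyclic vector, $p=\id$.
\end{proof}

\subsection{Measurement in the Commutant}

The results of \S\,\ref{sec:MOD} are now available for $\vp$. The
automorphisms $\Theta$ and $\tau_x$ preserve $\vp$. They are thus implemented
by unitaries which fix $\Omega$ and commute with $\Delta$ and $J$.

\begin{pro}
\label{pro:FEED}
Let $\psi$ be an even state with $\psi\le\lambda\vp$ for some
$\lambda<\infty$. Then
\begin{equation}
\label{eq:LOWER}
S(\psi\Vert\vp)+\psi(V)\ge0 .
\end{equation}
\end{pro}

\begin{proof}
\underline{Step 1.} The measurement.

Let $\varrho_\K$ be the density matrix of $\psi_\K$, and put
\[
b=b_\K=\rho_\K^{-1/2}\varrho_\K\,\rho_\K^{-1/2},\qquad
\psi^{(\K)}(A)=(\Omega,Jb_\K JA\Omega).
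\]
Then $b$ is an even element of $\Al(\K)$, with $0\le b\le\lambda$ and
$\vp(b)=1$. Thus $\psi^{(\K)}$ is a state of $\Al$.

The elements $b_j=\tau_{x_j}(b)$ commute with each other. For
$0<q<1/\lambda$, define
\[
M_j(1)=qJb_jJ,\qquad M_j(0)=\id-qJb_jJ .
\]
These are mutually commuting positive operators in $\M'$. We define
probabilities $p_\xi$ and states $\psi_\xi$ by
\[
p_\xi\psi_\xi(A)=\bigl(\Omega,M_1(\xi_1)\cdots M_m(\xi_m)A\Omega\bigr).
\]
Summation over $\xi$ and translation invariance give
\begin{equation}
\label{eq:AVG}
\sum_\xi p_\xi\psi_\xi=\vp,\qquad
\sum_\xi p_\xi\,\xi_j\,\psi_\xi(V_j)=q\,\psi^{(\K)}(E_\K V).
\end{equation}
Let $\chi$ be the mutual information of this ensemble on $\Al(\Lambda)$.

\noindent\underline{Step 2.} The feedback.

The state $\psi_\xi(u_\xi^*\cdot u_\xi)$ has the same entropy in $\Lambda$ as
$\psi_\xi$. We substitute it for $\omega$ in (\ref{eq:ALMOST}) and average with
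the weights $p_\xi$. By Lemma~\ref{lem:ENERGY} and (\ref{eq:AVG}), the result is
\begin{equation}
\label{eq:FEED}
\chi+mq\bigl(\psi^{(\K)}(E_\K V)+\eps_\K\bigr)\ge-o(m).
\end{equation}

\noindent\underline{Step 3.} The information.

Fix $j$, and define a unital completely positive map on
$C(\{0,1\}^{j-1})\otimes\Al(\Lambda)$ by
\[
\kappa(f\otimes A)=\sum_{\xi_1,\dots,\xi_{j-1}}f(\xi_1,\dots,\xi_{j-1})\,
M_1(\xi_1)\cdots M_{j-1}(\xi_{j-1})\,A .
\]
The ensemble defining $\chi_j$ consists of the two functionals
$(\Omega,M_j(\xi_j)\kappa(\cdot)\Omega)$, $\xi_j=0,1$.

The range of $\kappa$ commutes with $J\Al(\K_j)J$. Indeed $A$ belongs to $\M$,
and for $k\neq j$ the even element $b_k$ commutes with $\Al(\K_j)$. By
Lemma~\ref{lem:AC}, the two functionals are obtained by composition with
${\cal E}_{\K_j}\circ\kappa$ from two functionals on $\Al(\K_j)$. Their
densities are the translates of $q\varrho_\K$ and $\rho_\K-q\varrho_\K$.
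Monotonicity gives
\[
\chi_j\le qS(\varrho_\K\Vert\rho_\K)
+(1-q)\,S\Bigl(\frac{\rho_\K-q\varrho_\K}{1-q}\Bigm\Vert\rho_\K\Bigr)
\le qS(\psi\Vert\vp)+O(q^2).
\]
The second term is $O(q^2)$ because $\rho_\K$ is invertible, and it does not
depend on $j$ or $m$.

We insert this bound and (\ref{eq:CHAIN}) in (\ref{eq:FEED}), divide by $mq$,
and let $m\to\infty$ and then $q\to0$. We obtain
\begin{equation}
\label{eq:FEED2}
S(\psi\Vert\vp)+\psi^{(\K)}(E_\K V)+\eps_\K\ge0 .
\end{equation}

\noindent\underline{Step 4.} The limit $\K\nearrow\Znu$.

For $A\in\Al(\K)$, the left-hand side of (\ref{eq:FORM2}) with $b=b_\K$ is
$\psi(A)$. Comparison with (\ref{eq:FORM1}) gives
\[
|\psi^{(\K)}(A)-\psi(A)|
\le\lambda\,\bigl\Vert\Delta^{1/2}A\Omega-\Delta_\K^{1/2}A\Omega\bigr\Vert .
\]
By Lemma~\ref{lem:APPROX}, the states $\psi^{(\K)}$ converge to $\psi$ in the
weak$*$ topology. Since $\eps_\K\to0$, (\ref{eq:FEED2}) yields
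(\ref{eq:LOWER}).
\end{proof}

\subsection{Gibbs Condition from Variational Principle}
\label{subsec:VtoG}

\begin{thm}
\label{thm:VtoG}
For every $\Phi\in\PB$, each solution $\vp$ of the variational principle
satisfies the Gibbs condition.
\end{thm}

\begin{proof}
The separating property is in Proposition~\ref{pro:RANDOM}. Let $u\in\Al(\I)$
be a local involution, and put
\[
h_n=-\sqrt{n/\pi}\int e^{-nt^2}\sigma_t(V)\,dt .
\]
These elements are even, self-adjoint and entire, and they converge strongly
to $-V$. By (P-4), Proposition~\ref{pro:FEED} applies to
$\psi_n=[\vp^{h_n}]$. By (P-2), we have
$S(\psi_n\Vert\vp)=\psi_n(h_n)-\log\vp^{h_n}(\id)$. Therefore
\[
\log\vp^{h_n}(\id)\le\psi_n(h_n+V).
\]
Letting $n\to\infty$ and using (P-3), we get $\log\vp^{-V}(\id)\le0$.

Now apply (P-2) to $\vp_u$. Since $\vp_u(V)=-\vp(V)$,
\[
0\le S(\vp_u\Vert[\vp^{-V}])
=\bigl\{S(\vp_u\Vert\vp)-\vp(V)\bigr\}+\log\vp^{-V}(\id).
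\]
The first term on the right is non-positive by (\ref{eq:UPPER}), and we have
just seen that the second is non-positive. Hence both vanish, and
\[
\vp_u=\vp^{-V}.
\]
By the covariance of the perturbation under automorphisms and (P-1),
\[
\bigl(\vp^{H(\I)}\bigr)_u=(\vp_u)^{uH(\I)u}
=\bigl(\vp^{-V}\bigr)^{H(\I)+V}=\vp^{H(\I)}.
\]
Thus $u$ is in the centralizer of $\vp^{H(\I)}$. Such elements span $\Al(\I)$.
\end{proof}

The next result extends the theorem of Griffiths and Ruelle \cite{GR} to the
whole space $\PB$.

\begin{cor}
\label{cor:STRICT}
Distinct potentials in $\PB$ have no common solution of the variational
principle at $\beta=1$. The pressure is strictly convex on $\PB$.
\end{cor}

\begin{proof}
By (\ref{eq:GIBBS}), a solution determines $\delta_\Phi$, and hence $\Phi$. If
$P$ is affine on a segment, then a solution at the midpoint is a solution at
both end points.
\end{proof}

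\subsection{Variational Principle from Differential KMS Condition}

The following argument is in the spirit of Sewell \cite{Se}.

\begin{pro}
\label{pro:DtoV}
A translation invariant state $\vp$ satisfying the dKMS condition on $\Alo$ is
a solution of the variational principle.
\end{pro}

\begin{proof}
Let $\Lambda=\C_a$, and let $\vp^c$ be the state of $\Al(\Lambda)$ with density
proportional to $e^{-U(\Lambda)}$. Write the density matrices of $\vp_\Lambda$
and $\vp^c$ as $\sum_kp_k|f_k\rangle\langle f_k|$ and
$\sum_lg_l|e_l\rangle\langle e_l|$, with orthonormal bases $f_k$ and $e_l$.

For $A_{kl}=|e_l\rangle\langle f_k|$, we have $\vp(A_{kl}^*A_{kl})=p_k$. The
numbers $q_l=\vp(A_{kl}A_{kl}^*)$ do not depend on $k$, and their sum is $1$.
The map $F(B)=\sum_{k,l}g_lA_{kl}^*BA_{kl}$ is unital and completely positive on
$\Al$, and $F(B)=\vp^c(B)\id$ for $B\in\Al(\Lambda)$. Summing the dKMS
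inequalities for $A_{kl}$ with the weights $g_l$, we obtain
\[
\vp\bigl(F(H(\Lambda))-H(\Lambda)\bigr)\ge-S(\vp_\Lambda)-\sum_lg_l\log q_l
\ge-S(\vp_\Lambda)+S(\vp^c).
\]
The left-hand side is at most
$\vp^c(U(\Lambda))-\vp(U(\Lambda))+2\Vert W(\Lambda)\Vert$. Hence
\[
S(\vp_\Lambda)-\vp(U(\Lambda))\ge\log\Tr\,e^{-U(\Lambda)}-2\Vert W(\Lambda)\Vert .
\]
The assertion follows from (\ref{eq:EE}).
\end{proof}

Together with \S\,\ref{subsec:COND}, Theorem~\ref{thm:VtoG} and
Proposition~\ref{pro:DtoV} prove Theorem B.

\section{Thermodynamic Limit of the Dynamics}
\label{sec:DYN}

Let $\vp$ be a solution of the variational principle at $\beta=1$, and define
$\alpha^\vp_t=\sigma_{-t}$. Part (3) of Theorem A follows from
Theorem~\ref{thm:VtoG} and (\ref{eq:GIBBS}). It remains to prove the
convergence.

\subsection{A Convergence Criterion}

\begin{pro}
\label{pro:CRIT}
Let $T^n_t$ be unital completely positive maps of $\Al$ into itself, with
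$T^n_tA$ norm continuous in $t$ for each $A$. Assume the following.

{\rm(a)} For $A\in\Alo$, we have
$T^n_tA-A-\int_0^tT^n_s(\delta A)\,ds\to0$ in norm, uniformly for bounded $t$.

{\rm(b)} For each $t$, every weak$*$ limit point of $\vp\circ T^n_t$ is a
solution of the variational principle.

\noindent Then $T^n_tA\to\alpha^\vp_t(A)$ in the weak operator topology on
$\Hil_\vp$, for all $A\in\Al$ and $t\in\R$.
\end{pro}

\begin{proof}
Every solution vanishes on $\delta(\Alo)$, by Theorem~\ref{thm:VtoG} and
(\ref{eq:GIBBS}). So (b) gives $\vp(T^n_s(\delta A))\to0$ for each $s$ and
$A\in\Alo$. By (a) and dominated convergence, $\vp\circ T^n_t\to\vp$.

Let $T_tA\in\M$ be the weak limit of $T^n_tA$ along any free ultrafilter. Then
$T_t$ is unital and completely positive, and $\vp\circ T_t=\vp$. By (a) and
the density of $\Alo$,
\[
\lim_{\eps\to0}\ \limsup_n\ \sup_{|s-s'|\le\eps}\Vert T^n_sB-T^n_{s'}B\Vert=0
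\qquad(B\in\Al),
\]
where $s$ and $s'$ stay in a bounded interval. Hence $T_sB$ is norm continuous
in $s$, and we may pass to the limit in (a) by means of Riemann sums:
\begin{equation}
\label{eq:LIMIT}
T_tA=A+\int_0^tT_s(\delta A)\,ds\qquad(A\in\Alo).
\end{equation}

By Lemma~\ref{lem:CORE}, the map $\eta(A)\mapsto\eta(T_tA)$ extends to a
contraction $\tilde T_t$ of $\Hil_\vp$, strongly continuous in $t$. Put
$L=-\log\Delta$. Applying $\eta$ to (\ref{eq:GIBBS}) gives
$\eta(\delta A)=iL\eta(A)$ for $A\in\Alo$. Thus (\ref{eq:LIMIT}) becomes
\[
\tilde T_t\zeta=\zeta+\int_0^t\tilde T_s\,iL\zeta\,ds
\]
for $\zeta\in\eta(\Alo)$. By Lemma~\ref{lem:CORE}\,(1), it holds on the whole
domain of $L$. For $\zeta$ in this domain, $\tilde T_se^{i(t-s)L}\zeta$ has
zero derivative in $s$. Hence $\tilde T_t=e^{itL}$, that is,
$T_tA=\sigma_{-t}(A)$. Since the ultrafilter was arbitrary, the sequence
converges.
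\end{proof}

\subsection{Averaged States}

Condition (b) will follow from the conservation of entropy and energy in
finite volume, through the following standard lemma.

\begin{lem}
\label{lem:AVG}
Let $\omega_a$ be states of $\Al$, and suppose that
$\bar\omega_a=|\C_a|^{-1}\sum_{x\in\C_a}\omega_a\circ\tau_x$ converges to
$\omega$ along a sequence of values of $a$ tending to infinity. Then $\omega$
is translation invariant and, along this sequence,
\[
e_\Phi(\omega)=\lim\frac{\omega_a(U(\C_a))}{|\C_a|},\qquad
s(\omega)\ge\limsup\frac{S((\omega_a)_{\C_a})}{|\C_a|}.
\]
\end{lem}

\begin{proof}
The invariance is clear. For a finite range potential, $U(\C_a)$ differs from
$\sum_{x\in\C_a}\tau_x\bigl(\sum_{\I\ni0}\Phi(\I)/|\I|\bigr)$ by
$O(a^{\nu-1})$ in norm, which gives the first formula. It extends to $\PB$ by
density and (\ref{eq:EE}).

Fix $l$. The translates of $\C_l$ contained in $\C_a$ fall into $l^\nu$
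families according to their position modulo $l$. Each family is disjoint and
covers all but $O(a^{\nu-1})$ sites. By subadditivity and concavity,
\[
l^\nu S((\omega_a)_{\C_a})
\le\sum_{x\in\C_a}S\bigl((\omega_a\circ\tau_x)_{\C_l}\bigr)+O(a^{\nu-1})
\le|\C_a|\,S((\bar\omega_a)_{\C_l})+O(a^{\nu-1}).
\]
We divide by $l^\nu|\C_a|$, and let $a\to\infty$ and then $l\to\infty$.
\end{proof}

\subsection{Convergence of Local and Finite Range Dynamics}

\begin{proof}[Proof of Theorem A\,{\rm(1)}]
Put $T^a_t=|\C_a|^{-1}\sum_{x\in\C_a}\alpha_t^{\C_a-x}$. If
$A\in\Al(\Lambda)$, then $i[U(\Lambda),A]=E_\Lambda(\delta A)$, and this tends
to $\delta A$ as $\Lambda\to\Znu$. Any fixed finite set lies in $\C_a-x$ for a
fraction of the points $x\in\C_a$ which tends to $1$. This proves (a) of
Proposition~\ref{pro:CRIT}.

By translation invariance, $\vp\circ T^a_t=\bar\omega_a$ for
$\omega_a=\vp\circ\alpha^{\C_a}_t$. The states $\omega_a$ and $\vp$ have the
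same entropy in $\C_a$ and the same expectation of $U(\C_a)$. By
Lemma~\ref{lem:AVG}, every limit point $\omega$ of $\vp\circ T^a_t$ satisfies
\begin{equation}
\label{eq:CONS}
s(\omega)\ge s(\vp),\qquad e_\Phi(\omega)=e_\Phi(\vp).
\end{equation}
This proves (b).

With $B=\alpha_t^\vp(A)$, the average in Theorem A\,(1) is equal to
\[
(\zeta,T^a_t(A^*A)\zeta)-2\,{\rm Re}\,(B\zeta,T^a_t(A)\zeta)
+\Vert B\zeta\Vert^2 .
\]
It tends to $0$ by Proposition~\ref{pro:CRIT}, because
$\alpha^\vp_t(A^*A)=B^*B$.
\end{proof}

\begin{proof}[Proof of Theorem A\,{\rm(2)}]
Put $T^n_t=\alpha_t^{\Phi_n}$. Condition (a) holds because
$\delta_{\Phi_n}A\to\delta_\Phi A$ for $A\in\Alo$, by (\ref{eq:EE}).

The derivation of (\ref{eq:CONS}) used only the translation invariance of
$\vp$. We apply it to the potential $\Phi_n$, whose local dynamics converge in
norm to $\alpha^{\Phi_n}_t$. It shows that $\omega=\vp\circ\alpha_t^{\Phi_n}$
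has $s(\omega)\ge s(\vp)$ and $e_{\Phi_n}(\omega)=e_{\Phi_n}(\vp)$. Hence
\[
s(\omega)-e_\Phi(\omega)\ge P(\Phi)-2\Vert\Phi-\Phi_n\Vert ,
\]
and (b) follows from upper semicontinuity. Weak convergence implies strong
convergence as in the proof of (1).
\end{proof}

\begin{cor}
There is a sequence of cubes $\Lambda_a\to\Znu$ such that
$\alpha^{\Lambda_a}_t(A)\to\alpha^\vp_t(A)$ strongly on $\Hil_\vp$, for all
$A\in\Al$ and $t\in\R$.
\end{cor}

\begin{proof}
Take a dense sequence of triples $(A,\zeta,t)$. Let $d_k(a,x)$ be the summand
of Theorem A\,(1) for the $k$-th triple, and let
$d(a,x)=\sum_k2^{-k}\min\{1,d_k(a,x)\}$. The mean of $d(a,x)$ over $x\in\C_a$
tends to $0$. So there are points $x_a\in\C_a$, at distance at least $a/4$ from
the complement, with $d(a,x_a)\to0$. Put $\Lambda_a=\C_a-x_a$. The convergence
extends to all triples, since $\alpha_t^\Lambda(A)$ has the Lipschitz constant
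$\Vert\delta A\Vert$ in $t$ for $A\in\Al(\Lambda)$.
\end{proof}

\begin{rem}
Let $\Psi$ be an even, translation covariant potential satisfying
(\ref{eq:SUM}), not necessarily in $\PB$. By item 5 of \S\,14 of \cite{AM},
there is $\Phi\in\PB$ with the same derivation and the same solutions of the
variational principle, and $U_\Psi(\C_a)-U_\Phi(\C_a)$ is a scalar up to
$o(|\C_a|)$. The above proof of Theorem A\,(1) therefore applies also to the
local dynamics defined by $U_\Psi$.
\end{rem}

\section{A Summable Potential without $\cstar$-Dynamics}
\label{sec:EX}

The example contains a chain of operators with the growing couplings $n^2$.
Each strong coupling is a sum of many weak terms which act in the same way on
a subspace, as the logical operators of a Bacon--Shor code do \cite{Ba}. The
dynamics of the chain depends on the parity of its length, as in the
indeterminate Stieltjes moment problem. Conserved variables at distant sites
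select this length.

\subsection{Construction}

At a site $y$, let $\gamma_1,\dots,\gamma_4$ be the anticommuting self-adjoint
unitaries which generate the two Fermions. Put
\[
X_y=i\gamma_1\gamma_2,\qquad Z_y=i\gamma_2\gamma_3,\qquad
c_y=\tfrac12(\id+\gamma_1\gamma_2\gamma_3\gamma_4).
\]
These operators are even. $X_y$ and $Z_y$ are anticommuting involutions, and
$c_y$ is a projection commuting with them. (For two spins, take two Pauli
matrices of the first spin and a minimal projection of the second.) Sites on
the first coordinate axis are identified with integers, and intervals below
are intervals of integers.

For $n\ge0$, let $L_n=100^n$ and
\[
{\rm R}_n=L_n+[0,2^n),\qquad
{\rm Q}_n=L_n+\{j2^n;\ |j|\le2^{n+2}\},\qquad
{\rm S}_n=[0,4^n).
\]
Put $h_0=Z_1$ and, for $n\ge1$,
\[
h_n=\prod_{y\in{\rm R}_n}Z_y\prod_{y\in{\rm Q}_{n-1}}X_y,\qquad
f_n=c_{-3L_n}(\id-c_{-2L_n})\,c_{-L_n},\qquad
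\lambda_n=\frac{n^2}{2\cdot4^n}.
\]
Our potential is that of the formal Hamiltonian
\begin{equation}
\label{eq:HAM}
\sum_{n\ge1}\sum_{x\in\Znu}\lambda_n\,\tau_x(f_nh_n).
\end{equation}
To obtain $\Phi$, we expand $f_n$ into eight monomials in the operators
$2c_y-\id$. Each resulting term is a product of traceless even one-site
operators, and we assign it to the set of its sites. This set has at most
$7\cdot2^n$ points, so that
\[
\sum_{\I\ni0}|\I|^p\Vert\Phi(\I)\Vert
\le\sum_{n\ge1}(7\cdot2^n)^{1+p}\lambda_n<\infty\qquad(0\le p<1).
\]
Thus $\Phi\in\PB$ and (\ref{eq:SUMp}) holds.

Write $h_{n,x}=\tau_x(h_n)$ for $x\in{\rm S}_n$, and let
\[
{\rm B}_N=\bigcup_{n=1}^N({\rm S}_n-L_n)\cup({\rm S}_n-3L_n),\qquad
H_N=\sum_{n=1}^N\sum_{x\in{\rm S}_n}\lambda_nh_{n,x}.
\]

\begin{lem}
\label{lem:COMB}
{\rm(1)} $h_{n,x}$ and $h_{n',x'}$ anticommute if $|n-n'|=1$, and commute
otherwise.

{\rm(2)} A non-empty product of distinct operators $h_{n,x}$ has trace zero.

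{\rm(3)} Give $c_y$ the value $1$ for $y\in{\rm B}_N$, and $0$ for the other
integers $y$. Then, for an integer $x$, the value of $\tau_x(f_n)$ is $1$ if
$n\le N$ and $x\in{\rm S}_n$, and is $0$ otherwise.
\end{lem}

\begin{proof}
(1) For $x\in{\rm S}_n$ and $x'\in{\rm S}_{n+1}$, the sets ${\rm R}_n+x$ and
${\rm Q}_n+x'$ lie within distance $8\cdot4^n$ of $L_n$. These neighborhoods
are disjoint for distinct $n$. The interval $[x-x',x-x'+2^n)$ contains exactly
one multiple of $2^n$, whose modulus is at most $4^{n+1}$. So the two sets
have exactly one common point.

(2) Take the largest $n$ in the product, and the largest $x$ for this $n$. The
factor at the site $\max{\rm R}_n+x$ is a single $Z$.

(3) The value $1$ requires that $x-3L_n$ and $x-L_n$ lie in ${\rm B}_N$ and
that their midpoint does not. They then lie in two different intervals of the
union defining ${\rm B}_N$. Let $k$ be the larger index of these intervals.
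The distance of the two points, divided by $L_k$, is between $1.96$ and $2.04$
if the indices are equal. Otherwise it is between $0.93$ and $1$, or between
$2.93$ and $3$. As the distance is $2L_n$, both indices equal $n$. Hence
$n\le N$ and $x\in{\rm S}_n$. The converse is immediate.
\end{proof}

\begin{lem}
\label{lem:NOTCAUCHY}
For some $t$, the sequence $G_N(t)=e^{itH_N}h_0e^{-itH_N}$ is not a Cauchy
sequence in norm.
\end{lem}

\begin{proof}
For $N\le N'$, let
\[
e=\prod_{n=1}^{N'}\ \prod_{0\ne x\in{\rm S}_n}\tfrac12(\id+h_nh_{n,x}).
\]
By Lemma~\ref{lem:COMB}, $e$ is a non-zero projection commuting with all
$h_{n,x}$, and $eH_N=e\sum_{n\le N}n^2h_n/2$.

Put $g_0=h_0$ and $g_n=ih_ng_{n-1}$. For $k\ge1$, the operator $h_k$
anticommutes with $g_n$ if $k$ is $n$ or $n+1$, and commutes with it
otherwise. Hence $i[H_N,\cdot\,]$ acts on $eg_0,\dots,eg_N$ as the real
antisymmetric matrix $D_N$ given on the standard basis by
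\[
D_N{\bf e}_n=(n+1)^2{\bf e}_{n+1}-n^2{\bf e}_{n-1},\qquad{\bf e}_{N+1}=0 .
\]
Moreover $\tau(eg_0g_n)=0$ for $n\ge1$, by Lemma~\ref{lem:COMB}\,(2). So
\[
F_N(t)\equiv({\bf e}_0,\exp(tD_N){\bf e}_0)=\tau(eg_0G_N(t))/\tau(e),
\]
and $|F_N(t)-F_{N'}(t)|\le\Vert G_N(t)-G_{N'}(t)\Vert$. Suppose the lemma is
false. Then, by dominated convergence, the numbers
\[
r_N(z)=\int_0^\infty e^{-zt}F_N(t)\,dt
=\bigl({\bf e}_0,\,z(z^2+D_N^*D_N)^{-1}{\bf e}_0\bigr)
\]
converge for each $z>0$.

If $N$ is even, then $D_N$ annihilates $v=\sum_kv_k{\bf e}_{2k}$, where
\[
v_k=\prod_{l=1}^k\Bigl(\frac{2l-1}{2l}\Bigr)^2\le\frac1{2k+1}.
\]
Since $v_0=1$ and $\Vert v\Vert^2<2$, we have $r_N(z)\ge1/(2z)$.

If $N$ is odd, then ${\bf e}_0=-D_Nw$ for $w=\sum_kw_k{\bf e}_{2k+1}$, where
\[
w_k=\prod_{l=1}^k\Bigl(\frac{2l}{2l+1}\Bigr)^2\le\frac1{k+1}.
\]
So $r_N(z)\le z\Vert w\Vert^2\le2z$. For $z=1/4$, the two bounds contradict the
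convergence.
\end{proof}

\subsection{Absence of Dynamics}

\begin{proof}[Proof of Theorem C]
Suppose that $\alpha_t$ is a strongly continuous group of $*$-automorphisms
whose generator extends $\delta_\Phi$. Since $\delta_\Phi c_y=0$, it fixes
every $c_y$.

Let $p_{N,M}$ be the projection on which the $c_y$ with $|y|\le M$ have the
values of Lemma~\ref{lem:COMB}\,(3). The decreasing limit
\[
\Vert A\Vert_N=\lim_{M\to\infty}\Vert p_{N,M}A\Vert
\]
is a continuous, $\alpha_t$-invariant seminorm. Let ${\cal S}$ be the algebra
of polynomials in $X_y$ and $Z_y$, $y\in{\mathbb Z}$. For $A\in{\cal S}$, the
commutator of (\ref{eq:HAM}) with $A$ converges absolutely, and only
translations along the first axis contribute. So Lemma~\ref{lem:COMB}\,(3)
gives $\Vert\delta_\Phi A-i[H_N,A]\Vert_N=0$. The function $G_N$ takes values
in a finite dimensional subalgebra of ${\cal S}$. Integrating the derivative
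of $\alpha_s(G_N(t-s))$, we find
\begin{equation}
\label{eq:FIBRE}
\Vert\alpha_t(h_0)-G_N(t)\Vert_N=0 .
\end{equation}

Given $t$ and $\eps>0$, choose $M$ and $B\in\Al([-M,M]^\nu)$ with
$\Vert\alpha_t(h_0)-B\Vert<\eps$. The projections $c_y$ with $|y|>M$ generate a
tensor factor independent of the algebra generated by ${\cal S}$ and
$\Al([-M,M]^\nu)$. Hence (\ref{eq:FIBRE}) gives
\[
\Vert p_{N,M}(G_N(t)-B)\Vert=\Vert G_N(t)-B\Vert_N<\eps .
\]
For all large $N$, the projection $p_{N,M}$ is one and the same projection
$p$. Multiplication by $p$ is isometric on ${\cal S}$. Therefore
\[
\Vert G_N(t)-G_{N'}(t)\Vert=\Vert p\,(G_N(t)-G_{N'}(t))\Vert<2\eps
\]
for large $N$ and $N'$. This contradicts Lemma~\ref{lem:NOTCAUCHY}.
\end{proof}

\subsection{Sharpness of the Exponent}

The next proposition is known in substance. Its proof is the seminorm
argument of Liggett (Chapter I of \cite{Li}), which we write out for
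Fermions.

\begin{pro}
\label{pro:p1}
If $\Phi\in\PB$ and $c=\sum_{\I\ni0}|\I|\,\Vert\Phi(\I)\Vert<\infty$, then
$\delta_\Phi$ extends to the generator of a strongly continuous group of
$*$-automorphisms of $\Al$.
\end{pro}

\begin{proof}
Let $\gamma$ run over the anticommuting self-adjoint generators of $\Al$,
$2r$ at each site, and let $\theta_\gamma$ be the automorphism which changes
the sign of $\gamma$ alone. Put $d_\gamma(A)=\Vert A-\theta_\gamma A\Vert$ and
$d(A)=\sum_\gamma d_\gamma(A)$. The map $E_{\I^c}$ is the product of
$({\rm id}+\theta_\gamma)/2$ over $\gamma\in\Al(\I)$. Hence, for even
$B\in\Al(\I)$,
\[
\Vert[B,A]\Vert\le\Vert B\Vert\sum_{\gamma\in\Al(\I)}d_\gamma(A).
\]
Let $h$ be a finite partial sum of $\sum_\I\Phi(\I)$, and let
$A_t=e^{ith}Ae^{-ith}$ for $A\in\Alo$. The Duhamel formula gives, for $t\ge0$,
\[
d_\gamma(A_t)\le d_\gamma(A)+\int_0^t\Vert[h-\theta_\gamma h,A_s]\Vert\,ds ,
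\]
and similarly for $t\le0$. Summing over $\gamma$ and using the Gronwall
inequality, we get $d(A_t)\le e^{4rc|t|}d(A)$.

Let $\Phi_n$ be the part of $\Phi$ with ${\rm diam}\,\I\le n$. A second use of
the Duhamel formula in finite volume gives, for $m>n$,
\[
\Vert\alpha^{\Phi_m}_t(A)-\alpha^{\Phi_n}_t(A)\Vert
\le|t|\,e^{4rc|t|}d(A)\sum_{\I\ni0,\ {\rm diam}\,\I>n}\Vert\Phi(\I)\Vert .
\]
So $\alpha_t^{\Phi_n}$ converges, uniformly for bounded $t$, to a group
$\alpha_t$. It satisfies $\alpha_t(A)=A+\int_0^t\alpha_s(\delta_\Phi A)\,ds$
for $A\in\Alo$.
\end{proof}

\section{Discussion}
\label{sec:DISCUSSION}

We close with a related result and with the questions which our method leaves
open.

\medskip\noindent
1. \underline{\bf $\Theta$-invariance of equilibrium states}

Item 2 of \S\,14 of \cite{AM} asks whether a KMS state can fail to be even;
see \cite{Mo} for partial results. The identity $\vp_u=\vp^{-\beta V}$ and the
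relative entropy method of \cite{FP} exclude this whenever the one point
energies are bounded. The state is not assumed to be translation invariant.

\begin{pro}
\label{pro:EVEN}
Let $\alpha_t$ be a $\cstar$-dynamics of the Fermion algebra which commutes
with $\Theta$, and whose generator is defined on $\Alo$. Assume that its local
Hamiltonians satisfy $\sup_x\Vert H(\{x\})\Vert<\infty$, as they do when
$\alpha_t$ commutes with the translations. Then every $(\alpha_t,\beta)$-KMS
state is even.
\end{pro}

\begin{proof}
It suffices to treat an extremal KMS state $\vp$. It satisfies the Gibbs
condition, by \S\,7.4 of \cite{AM}. Let $u$ be an odd involution at the site
$x$, let $h=\beta H(\{x\})$, and let $k=h-uhu$. Since $u$ is in the
centralizer of $\vp^h$, we have $\vp_u=(\vp^h)^{-uhu}=\vp^k$. By (P-2),
$S(\vp_u\Vert\vp)=\vp_u(k)\le2\Vert h\Vert$.

If $x\notin\K$, then $\vp_u$ and $\vp\circ\Theta$ agree on $\Al(\K)$. So
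$S((\vp\circ\Theta)_\K\Vert\vp_\K)$ is bounded uniformly in $\K$. By (S-1) and
(S-2), applied in the direct sum of the two GNS representations, the states
$\vp\circ\Theta$ and $\vp$ are not disjoint. Distinct extremal KMS states are
disjoint (Theorem 5.3.30 of \cite{BR}). Hence $\vp\circ\Theta=\vp$.
\end{proof}

\noindent
2. \underline{\bf Infinite and zero temperature}

Theorem A obtains the dynamics from the modular group, and so it needs
$0<|\beta|<\infty$. We do not know whether the local dynamics of every
potential satisfying (\ref{eq:SUM}) converge in the tracial representation, or
in the representation of a ground state.

\medskip\noindent
3. \underline{\bf Non-invariant states and arbitrary volumes}

Periodic equilibrium states are covered by enlarging the unit cell. For other
states there is no analogue of (\ref{eq:ALMOST}), which allowed us to repeat a
local operation so many times that the surface energy became negligible. For
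the same reason, Theorem A\,(1) involves a mean over the position of the cube.
We do not know whether the convergence holds along every increasing sequence
of regions.

\end{document}
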